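\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}
\theoremstyle{definition}
\newtheorem{comcnt}{Anything}[section]
\newcommand\thingy{\refstepcounter{comcnt}\medskip\noindent\textparagraph\textbf{\thecomcnt.} }
\newtheorem{dfn}[comcnt]{Definition}
\newtheorem{prop}[comcnt]{Proposition}
\newtheorem{thm}[comcnt]{Theorem}
\newtheorem{cor}[comcnt]{Corollary}
\newtheorem{lem}[comcnt]{Lemma}
\newtheorem{rmk}[comcnt]{Remark}
\theoremstyle{plain}
\newtheorem{ques}[comcnt]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sem}[1]{\lVert #1\rVert}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\real}{\mathsf{real}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\Test}{\mathsf{T}}
\newcommand{\id}{\mathsf{id}}
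\newcommand{\Eff}{\mathbf{Eff}}
\title{Completeness of intuitionistic logic for realizability relative to a partial oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Rose showed in 1953 that Kleene realizability validates formulas which
are not intuitionistically provable.  We construct a single partial
oracle relative to which the realizable first-order sentences are
exactly the provable ones.  Thus intuitionistic logic is the logic of
one partial combinatory algebra, and of one subtopos of the effective
topos.  More generally, every consistent countable intuitionistic
theory has a model in such a subtopos.  We also determine how much
computing power is needed: a Turing degree bounds an oracle for which
first-order completeness holds if and only if it is a PA degree, and
one for which propositional completeness holds if and only if it is
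non-zero.
\end{abstract}

\section{Introduction}

\thingy\label{riddle} Here is a riddle.  The Grail lies in one of two
castles, and two heralds each hand King Arthur a program.  The program
of an honest herald terminates and names the right castle; that of a
dishonest herald may do anything.  At least one herald is honest.
Arthur must make a true proclamation of the form ``if this herald is
honest, then the Grail is in that castle''.  What should he do?

He should run the two programs side by side.  As soon as one of them
names a castle, he proclaims that the Grail is there, provided that
the corresponding herald is honest.  In doing so he realizes a formula
which has no intuitionistic proof (proposition~\ref{tseitin}).

Now suppose that programs may consult Merlin, who answers certain
questions and turns anyone who asks a different one into a toad.
Arthur no longer dares to run a program that may be dishonest.  But he
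can still read it, simulate it on imagined answers, or use the
recursion theorem against it.  Can Merlin fix his answers and his
forbidden questions, once and for all, so that Arthur realizes nothing
beyond intuitionistic logic?  We will see that he can.

\thingy\textbf{Context.} Realizability was introduced by
\textsc{Kleene}~\cite{Kleene} to explain the intuitionistic connectives
in terms of programs.  Every intuitionistic theorem is realizable, and
Kleene conjectured the converse for propositional formulas.  This was
refuted by \textsc{Rose}~\cite{Rose}.  Other counterexamples followed,
including \textsc{Tseitin}'s, on which our riddle is based; see the
survey~\cite{PliskoSurvey}.  For predicate logic, the set of
realizable formulas is not even arithmetical~\cite{PliskoPred}.

Completeness has been recovered by changing the nature of the
semantics.  \textsc{L\"auchli}~\cite{Lauchli} replaces programs by
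set-theoretic functions invariant under certain permutations.
\textsc{Constable} and \textsc{Bickford}~\cite{CB} use uniform evidence
in a constructive type theory.  The closest result to ours is that of
\textsc{van Oosten}~\cite{vODeJongh}, who refines a method of
de~Jongh and uses a \emph{sheaf} of partial combinatory algebras over a
Beth model.  We know of no earlier completeness theorem for the
ordinary notion, where realizers belong to a partial combinatory
algebra, a proposition is a plain set of realizers, and falsity is the
empty set.  This is so even for propositional logic, and even if the
algebra may depend on the formula.

The subtoposes of Hyland's effective topos~\cite{Hyland} are a natural
place to look.  Building on~\cite{LvO}, \textsc{Kihara}~\cite{Kihara}
identified them with the degrees of certain generalized oracles.  In
the terminology of \textsc{Abou Samra} and \textsc{Madore}~\cite{ASM},
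which we adopt, these are the \emph{T3 degrees}.  Among them, the
\emph{T1 degrees} (the subTuring degrees of~\cite{KiharaNg}) come from
partial functions, a query outside the domain being fatal.  They give
precisely those subtoposes which are realizability
toposes~\cite{FvO}.

The starting point of this paper is the observation, made repeatedly
in~\cite{ASM}, that arguments which run computations in parallel break
down relative to a T1 oracle.  That paper studies the order on the
degrees, and closes by asking about the internal properties of one of
its subtoposes.  We take up the internal point of view, and show that
the loss of parallelism can be pushed to the point where only
intuitionistic logic survives.

\thingy\textbf{Contribution.} We keep Kleene's clauses unchanged,
except that programs may query a T1 oracle.  Our main result
(theorem~\ref{main}) is that for every countable first-order theory
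$\Theta$, there are such an oracle and a family of structures in which
exactly the intuitionistic consequences of $\Theta$ are realized.
Taking $\Theta$ empty gives one oracle whose logic is exactly
intuitionistic first-order logic.  We then locate these oracles with
respect to the Turing degrees (theorem~\ref{summary}):
\begin{itemize}
\item first-order completeness can be achieved below a Turing degree
  $\mathbf a$ if and only if $\mathbf a$ is a PA degree;
\item propositional completeness can be achieved below $\mathbf a$ if
  and only if $\mathbf a\neq\mathbf 0$.
\end{itemize}
In particular, Kleene's conjecture, in its original form with
arithmetical substitution instances, holds relative to an oracle which
computes no new total function (corollary~\ref{kleene}).  Forbidden
questions are indispensable: completeness fails for every T3 oracle
which has none, and so for all the co-Turing degrees of~\cite{ASM}
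(proposition~\ref{total-t3}).

The oracle tells which side of a disjunction holds, but only to someone
who presents a valid \emph{certificate} for that disjunction.
Certificates may contain programs that call the oracle, so validity is
defined by transfinite induction.  From a valid certificate for
something unproved we extract another one, of smaller ordinal rank, and
so reach a contradiction.

Several ingredients are borrowed.  Partial oracles which supply
witnesses appear, combined with forcing, in Goodman's
realizability~\cite{Goodman}.  Oracles defined by induction on their
own computations are familiar from feedback computability~\cite{AFL}.
The translations of proposition~\ref{translation} follow the pattern
of normalization by evaluation~\cite{BS}.  Lemma~\ref{lindenbaum} is
the usual Henkin construction, and lemma~\ref{tables} is a weak form of
Kummer's cardinality theorem~\cite{Kummer}.

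\thingy\textbf{Outline.} Section~\ref{sec-real} defines the semantics
and recalls two classical obstructions to completeness.
Section~\ref{sec-cert} introduces certificates, and
section~\ref{sec-descent} contains the main technical step,
proposition~\ref{defeat}.  The first-order theorem is proved in
section~\ref{sec-main} and the propositional one in
section~\ref{sec-prop}.  No topos theory is used before
section~\ref{sec-topos}, which translates the results.
Section~\ref{sec-questions} lists open questions.

\thingy\label{conventions}\textbf{General notations and conventions.}
The metatheory is classical.  Tuples $\langle\ldots\rangle$ and other
finite objects are identified with their G\"odel codes.

A \textbf{T1 oracle} is a partial function $f\colon\N\dasharrow\N$.  We
write $\varphi_p^f$ for the partial function computed by the program
$p$ with oracle $f$.  Queries are made one at a time, and a query
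outside the domain of $f$ makes the result undefined.  Thus a
convergent computation is unchanged when $f$ is extended.  We write
$f\preceq g$ when some $\varphi_p^g$ extends $f$, and we treat sets as
total $\{0,1\}$-valued oracles.  The notation $\Lambda u.\,t$ stands
for a program computing $u\mapsto t$, obtained by the s-m-n theorem,
and $\id:=\Lambda u.\,u$.

We write $B\ll A$ when $A$ computes a member of every inhabited
$\Pi^0_1(B)$ subclass of $\{0,1\}^\N$; this implies $B\preceq A$.  The
set $A$ has \textbf{PA degree} when $\varnothing\ll A$.  We use two
standard facts (see \cite{JS} and \cite[\S6]{Simpson}):
\begin{itemize}
\item $A$ has PA degree iff it computes a set separating $H_0$ from
  $H_1$, where $H_i:=\{e\mid\varphi_e(0){\downarrow}=i\}$;
\item if $B\ll A$, there is $C$ such that $B\ll C\ll A$.
\end{itemize}

\thingy\textbf{Specific notations and definitions.}
\begin{itemize}
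\item structure, $\sem\alpha$, family, ``holds'', ``valid'': \ref{def-structure}, \ref{def-family}
\item $o$, names, $\varepsilon_\sigma$, judgment, key, selector: \ref{def-judgment}
\item certificate, password, inference, test, $|e|$: \ref{def-certificate}
\item $V$, $V_\eta$, $f_W$, $M_k$: \ref{def-validity}
\item node, state, condition, $\pw_Z(j)$: \ref{def-node}, \ref{def-condition}
\item task, chain, descent, ``adequate'': \ref{def-task}, \ref{def-descent}
\end{itemize}

\section{Realizability relative to a partial oracle}\label{sec-real}

We fix a first-order language with countably many predicate symbols of
each arity, and with $\bot,\wedge,\vee,\to,\forall,\exists$ as logical
symbols; $\neg\alpha$ means $\alpha\to\bot$.  Equality and function
symbols are postponed to section~\ref{sec-topos}.  A formula is
\textbf{propositional} if it has no quantifiers and only nullary
predicates.  We write $\vdash$ for intuitionistic derivability.

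\begin{dfn}\label{def-structure}
A \textbf{structure} consists of an inhabited set $D\subseteq\N$ and a
set $\sem{P(d_1,\ldots,d_r)}\subseteq\N$ for each $r$-ary predicate $P$
and all $d_1,\ldots,d_r\in D$.  Given a T1 oracle $f$, the sets of
\textbf{realizers} of compound sentences with parameters in $D$ are
defined by $\sem\bot:=\varnothing$ and
\begin{align*}
\sem{\alpha_0\wedge\alpha_1}&:=\{\langle u_0,u_1\rangle\mid u_0\in\sem{\alpha_0},\ u_1\in\sem{\alpha_1}\},\\
\sem{\alpha_0\vee\alpha_1}&:=\{\langle i,u\rangle\mid i\in\{0,1\},\ u\in\sem{\alpha_i}\},\\
\sem{\alpha\to\beta}&:=\{p\mid \varphi_p^f(u){\downarrow}\in\sem\beta\text{ for all }u\in\sem\alpha\},\\
\sem{\exists y\,\alpha}&:=\{\langle d,u\rangle\mid d\in D,\ u\in\sem{\alpha(d)}\},\\
\sem{\forall y\,\alpha}&:=\{p\mid \varphi_p^f(d){\downarrow}\in\sem{\alpha(d)}\text{ for all }d\in D\}.
\end{align*}
\end{dfn}

In a single structure, $\psi\vee\neg\psi$ has a realizer for every
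sentence $\psi$.  As in Kleene's formulation, where substitution
instances may have free variables, we must therefore allow a parameter.

\begin{dfn}\label{def-family}
A \textbf{family} consists of structures $M_k$ indexed by a set
$K\subseteq\N$, such that an element of the domain $D_k$ can be
computed from $k\in K$.  A sentence $\psi$ \textbf{holds} in the family
relative to $f$ if there is a program $p$ with
$\varphi_p^f(k){\downarrow}\in\sem\psi_k$ for all $k\in K$.  It is
\textbf{valid} relative to $f$ if it holds in every family.
\end{dfn}

\thingy\label{soundness} The application $(p,u)\mapsto\varphi_p^f(u)$
makes $\N$ a partial combinatory algebra, so intuitionistic logic is
sound for this semantics \cite[chap.~1--2]{vOBook}.  That is, the
sentences which hold in a family are closed under $\vdash$, and so are
the sentences with parameters which have a realizer in a given
structure.

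\medskip

The next two propositions adapt classical arguments, due respectively
to Tseitin (see~\cite{PliskoSurvey}) and to
\textsc{Kreisel}~\cite{Kreisel}.  They will show that our degree bounds
are optimal.

\begin{prop}\label{tseitin}
The following formula $\tau$ is not provable:
\[
\Big(\neg(P_0\wedge P_1)\wedge\bigwedge_{i<2}(\neg P_i\to Q_0\vee Q_1)\Big)
\;\to\;\bigvee_{i,j<2}(\neg P_i\to Q_j).
\]
It is valid relative to $f$ if $f$ is total or has a partial computable
extension.
\end{prop}
\begin{proof}
Take a Kripke model with a root forcing no atom, and four leaves, each
forcing exactly one $P_i$ and one $Q_j$, in the four possible ways.
The root forces the antecedent of $\tau$ and none of the disjuncts.

Suppose the antecedent is realized, with $h_i$ realizing
$\neg P_i\to Q_0\vee Q_1$.  Some $\sem{P_i}$ is empty, and for every
such $i$ we have $\varphi^f_{h_i}(0){\downarrow}\in\sem{Q_0\vee Q_1}$.
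Run both computations in parallel, using the computable extension in
place of $f$ in the second case.  When the $i$-th returns a pair
$\langle j,v\rangle$ with $j<2$, choose the disjunct
$\neg P_i\to Q_j$ and the realizer $\Lambda u.\,v$.  This is correct if
$\sem{P_i}$ is empty, and vacuously correct otherwise.
\end{proof}

\begin{prop}\label{kreisel}
There is an unprovable sentence which is valid relative to $f$ whenever
$f\preceq A$ for some set $A$ not of PA degree.
\end{prop}
\begin{proof}
Let $q$ be the conjunction of the axioms of Robinson arithmetic,
rewritten with predicates for equality, zero ($Z$), successor ($S$),
sum and product.  By Rosser's construction there is a formula $\rho(y)$
such that $q,Z(y_0),S(y_0,y_1),\ldots,S(y_{n-1},y_n)$ classically prove
$\rho(y_n)$ if $n\in H_0$, and $\neg\rho(y_n)$ if $n\in H_1$.  Writing
${}^*$ for the G\"odel--Gentzen translation, put
\[
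\sigma:=q^*\wedge\exists y\,Z(y)\wedge\forall y\,\exists z\,S(y,z)
\wedge\forall y\,(\rho^*(y)\vee\neg\rho^*(y)).
\]
This is classically true in $\N$, so $\neg\sigma$ is unprovable.

If $\neg\sigma$ is not valid relative to $f$, then $\sigma$ has a
realizer in some structure.  From it we $f$-compute $d_0,d_1,\ldots$
such that $Z(d_0)$ and all $S(d_n,d_{n+1})$ have realizers, and then a
realized side $i_n$ of $\rho^*(d_n)\vee\neg\rho^*(d_n)$.  By soundness,
$i_n=i$ when $n\in H_i$.  So every set $A$ with $f\preceq A$ has PA
degree.
\end{proof}

\section{Certificates and the oracle they define}\label{sec-cert}

In this section we build, from two arbitrary parameters $\Pi$ and
$\chi$, an oracle and structures in which realizers are interchangeable
with certain proof-like objects.  The parameters will be chosen later.

\thingy\label{def-judgment} We add constants to the language, by
simultaneous induction with the sentences.  There are a base constant
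$o$, a \textbf{name} for each natural number (which we identify with
that number), and a constant $\varepsilon_\sigma$ for each sentence
$\sigma$ of the form $\exists y\,\alpha$.  Formulas of the original
language are now called \textbf{pure}.  For the purposes of $\vdash$
and of the word ``occurs'', all constants are atomic symbols.

A \textbf{judgment} is a pair $(k,x)$, where $k\in\N$ is its
\textbf{key} and $x$ is a sentence or a constant.  It should be read as
``$x$ is true, or exists, in the $k$-th structure''.  A
\textbf{selector} is a function $\chi$ from judgments to $\{0,1\}$ such
that $\chi(k,x)=0$ unless $x$ is a disjunction.

\begin{dfn}\label{def-certificate}
\textbf{Certificates} are finite objects, defined inductively.  Each
certificate $e$ carries a judgment $|e|=(k,x)$, its \textbf{claim}, and
is of one of three kinds:
\begin{itemize}
\item a \textbf{password} $\pw(k,x,m)$, where $m\in\N$;
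\item an \textbf{inference}, which has a finite list of certificates as
  \textbf{premises};
\item a \textbf{test}, which has a finite list of premises and a
  program; here $x$ must be an implication or a universal sentence.
\end{itemize}
In the last two cases, the claims of the premises must all have key
$k$.  They must include $(k,o)$ and, if $x$ is a sentence, $(k,c)$ for
every constant $c$ occurring in $x$.
\end{dfn}

Given a selector $\chi$ and a key $k$, we say that $x$ \textbf{follows}
from a set $X$ of sentences and constants in these cases:
\begin{enumerate}
\item $x$ is a conjunction of two members of $X$, or a conjunct of a
  member of $X$;
\item $x$ is a disjunction with a disjunct in $X$;
\item $x=\alpha_i$, where $\alpha_0\vee\alpha_1\in X$ and
  $i=\chi(k,\alpha_0\vee\alpha_1)$;
\item $x=\beta$, where $\alpha\in X$ and $\alpha\to\beta\in X$;
\item $x=\alpha(c)$, where $c\in X$ and $\forall y\,\alpha\in X$;
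\item $x=\exists y\,\alpha$, where $\alpha(c)\in X$ for some constant $c$;
\item $x=\varepsilon_\sigma$ or $x=\alpha(\varepsilon_\sigma)$, where
  $\sigma=\exists y\,\alpha\in X$.
\end{enumerate}

\begin{dfn}\label{def-validity}
Let $\Pi$ be a set of passwords and $\chi$ a selector.  For a set $W$
of certificates, let $W(k,x)$ be the set of its members with claim
$(k,x)$, and let $f_W$ be the T1 oracle with domain $W$ given by
$f_W(e):=\chi(|e|)$.  Let $\Phi(W)$ consist of the members of $\Pi$ and
of the following certificates, provided that their premises are in $W$:
\begin{itemize}
\item the inferences with claim $(k,x)$ such that $x$ follows from the
  sentences and constants claimed by the premises;
\item the tests with claim $(k,\alpha\to\beta)$ and program $q$ such
  that $\varphi_q^{f_W}(\pi){\downarrow}\in W(k,\beta)$ for all
  $\pi\in\Pi(k,\alpha)$;
\item the tests with claim $(k,\forall y\,\alpha)$ and program $q$ such
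  that $\varphi_q^{f_W}(\pi){\downarrow}\in W(k,\alpha(c))$ for all
  constants $c$ and all $\pi\in\Pi(k,c)$.
\end{itemize}
The operator $\Phi$ is monotone.  For ordinals $\eta$ put
$V_\eta:=\bigcup_{\zeta<\eta}\Phi(V_\zeta)$.  These sets increase to
the least fixed point $V$ of $\Phi$, whose members are the
\textbf{valid} certificates.

The \textbf{oracle defined by $(\Pi,\chi)$} is $f:=f_V$.  When $V(k,o)$
is inhabited, we define a structure $M_k$ as follows.  Its domain is
$D_k:=\bigcup_c V(k,c)$, where $c$ ranges over the constants, and
\[
\sem{P(d_1,\ldots,d_r)}_k:=V(k,P(c_1,\ldots,c_r))
\quad\text{when }d_i\in V(k,c_i).
\]
\end{dfn}

The program of a test is tried only on passwords.  This is what makes
$\Phi$ monotone, whereas the clause for $\sem{\alpha\to\beta}$ is not
monotone in $\sem\alpha$.  The next proposition shows that nothing is
lost by this restriction.

For a pure formula $\alpha(y_1,\ldots,y_r)$ and a tuple
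$\bar d=(d_0,\ldots,d_r)$ with $d_0\in V(k,o)$ and $d_i\in V(k,c_i)$
for $i\geq1$, write $\alpha[\bar d]$ for the sentence
$\alpha(c_1,\ldots,c_r)$.

\begin{prop}\label{translation}
For every pure formula $\alpha(y_1,\ldots,y_r)$ there are two oracle
programs with the following property.  If $V(k,\bot)=\varnothing$ and
$\bar d$ is as above, then, given $\bar d$ and the oracle $f$, they
compute total maps
\begin{align*}
\real_\alpha&\colon V(k,\alpha[\bar d])\to\sem{\alpha(d_1,\ldots,d_r)}_k,\\
\cert_\alpha&\colon\sem{\alpha(d_1,\ldots,d_r)}_k\to V(k,\alpha[\bar d]).
\end{align*}
\end{prop}
\begin{proof}
We use induction on $\alpha$, leaving $\bar d$ implicit.  Write
$\Inf(x;e_1,\ldots)$ for the inference with claim $(k,x)$ whose
premises are $e_1,\ldots$ and the members of $\bar d$.  Write
$\Test(x;q)$ for the test with claim $(k,x)$, premises $\bar d$ and
program $q$.  A superscript $d$ means that $d$ is appended to $\bar d$.

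If $\alpha$ is atomic or $\bot$, both maps are the identity.  The other
cases are as follows.
\begin{align*}
\alpha=\alpha_0\wedge\alpha_1:\quad
&\real_\alpha(e):=\langle\real_{\alpha_0}(\Inf(\alpha_0;e)),\ \real_{\alpha_1}(\Inf(\alpha_1;e))\rangle,\\
&\cert_\alpha(\langle u_0,u_1\rangle):=\Inf(\alpha;\cert_{\alpha_0}(u_0),\cert_{\alpha_1}(u_1));\\[3pt]
\alpha=\alpha_0\vee\alpha_1:\quad
&\real_\alpha(e):=\langle i,\real_{\alpha_i}(\Inf(\alpha_i;e))\rangle\quad\text{where }i:=f(e),\\
&\cert_\alpha(\langle i,u\rangle):=\Inf(\alpha;\cert_{\alpha_i}(u));\\[3pt]
\alpha=\beta\to\gamma:\quad
&\real_\alpha(e):=\Lambda u.\,\real_\gamma(\Inf(\gamma;e,\cert_\beta(u))),\\
&\cert_\alpha(p):=\Test\big(\alpha;\Lambda\pi.\,\cert_\gamma(\varphi_p^f(\real_\beta(\pi)))\big);\\[3pt]
\alpha=\forall y\,\beta:\quad
&\real_\alpha(e):=\Lambda d.\,\real^d_\beta(\Inf(\beta[d];e,d)),\\
&\cert_\alpha(p):=\Test\big(\alpha;\Lambda d.\,\cert^d_\beta(\varphi_p^f(d))\big);\\[3pt]
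\alpha=\exists y\,\beta:\quad
&\real_\alpha(e):=\langle d,\real^d_\beta(\Inf(\beta[d];e,d))\rangle\quad\text{where }d:=\Inf(\varepsilon_\alpha;e),\\
&\cert_\alpha(\langle d,u\rangle):=\Inf(\alpha;\cert^d_\beta(u)).
\end{align*}
Each inference displayed applies one of the rules 1--7 to valid
premises, so it lies in $\Phi(V)=V$.  The query $f(e)$ is allowed
because $e\in V$.  The two tests lie in $\Phi(V)$ by the induction
hypothesis, since $\Pi(k,\beta)\subseteq V(k,\beta)$ and
$\Pi(k,c)\subseteq D_k$.
\end{proof}

\section{Defeating unjustified certificates}\label{sec-descent}

We must now choose $\Pi$ and $\chi$ so that $\bot$ has no valid
certificate and unprovable sentences cannot be certified uniformly in
$k$.  This section shows how to deal with one program at a time.
Throughout, $\Theta$ is a fixed set of pure sentences.

\begin{dfn}\label{def-node}
A \textbf{node} is a set $\Delta$ of sentences and constants such that:
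\begin{itemize}
\item $o\in\Delta$, $\bot\notin\Delta$, and every constant occurring in
  a sentence of $\Delta$ is in $\Delta$;
\item if the constants occurring in $\sigma$ are in $\Delta$ and
  $\Theta,\Delta\vdash\sigma$, then $\sigma\in\Delta$;
\item every disjunction in $\Delta$ has a disjunct in $\Delta$;
\item for $\sigma=\exists y\,\alpha$, we have $\sigma\in\Delta$ iff
  $\varepsilon_\sigma\in\Delta$, and in that case
  $\alpha(\varepsilon_\sigma)\in\Delta$.
\end{itemize}
(To the left of $\vdash$, only the sentences of $\Delta$ count.)  A
node is \textbf{complete} if it contains $\sigma$ or $\neg\sigma$
whenever it contains the constants occurring in $\sigma$.
\end{dfn}

The union of an increasing sequence of nodes is again a node.

\begin{lem}\label{lindenbaum}
Let $X$ be obtained from a node, or from $\{o\}\cup\Theta$, by adding
at most one name and at most one sentence.  Let $\beta$ be a sentence
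with $X\nvdash\beta$, and suppose that $X$ contains all constants
occurring in $\beta$ or in its own sentences.  Then there is a node
$\Delta\supseteq X$ with the same names as $X$ such that
$\beta\notin\Delta$.  If $\beta=\bot$, it can be taken complete.
\end{lem}
\begin{proof}
Go through a list in which every sentence appears infinitely often,
enlarging $X$ along the way.  On reaching $\sigma$, add it if its
constants are in $X$ and $X,\sigma\nvdash\beta$.  If in this case
$\sigma=\exists y\,\alpha$ and $\varepsilon_\sigma\notin X$, add
$\varepsilon_\sigma$ and $\alpha(\varepsilon_\sigma)$ as well.  This
preserves $X\nvdash\beta$ because $\varepsilon_\sigma$ is fresh.

The union $\Delta$ does not prove $\beta$, and
$\Delta,\sigma\vdash\beta$ for every $\sigma\notin\Delta$ whose
constants are in $\Delta$.  This gives closure under consequence, the
property of disjunctions, and completeness when $\beta=\bot$.  The
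other requirements hold by construction.
\end{proof}

We define inductively the names \textbf{mentioned} by a constant or
sentence: $o$ mentions none, a name mentions itself,
$\varepsilon_\sigma$ mentions what $\sigma$ does, and a sentence
mentions what the constants occurring in it do.

\begin{lem}\label{mention}
A node contains all names mentioned by its members.  If
$\Delta\subseteq\Delta'$ are nodes and $\Delta$ is complete, every
member of $\Delta'\setminus\Delta$ mentions a name outside $\Delta$.
\end{lem}
\begin{proof}
The first assertion is an immediate induction.  For the second, let
$x\in\Delta'$ mention only names in $\Delta$; we show by induction that
$x\in\Delta$.  This is clear for $o$ and for names.  If
$x=\varepsilon_\sigma$, then $\sigma\in\Delta'$, so $\sigma\in\Delta$,
so $x\in\Delta$.  If $x$ is a sentence, its constants are in $\Delta'$,
hence in $\Delta$.  Since $\neg x\notin\Delta'$, completeness gives
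$x\in\Delta$.
\end{proof}

\begin{dfn}\label{def-condition}
A \textbf{state} is a set $\Gamma$ of judgments such that each
\textbf{slice} $\{x\mid(k,x)\in\Gamma\}$ is empty or a node.  Its
\textbf{keys} are the $k$ with $(k,o)\in\Gamma$.  It is
\textbf{complete} if its inhabited slices are.  A selector $\chi$ is
\textbf{correct} for $\Gamma$ if $(k,\alpha_0\vee\alpha_1)\in\Gamma$
implies $(k,\alpha_i)\in\Gamma$ for $i=\chi(k,\alpha_0\vee\alpha_1)$.

A \textbf{condition} $(\Gamma,\chi,Z)$ consists of a complete state, a
selector correct for it, and a finite set $Z$ of passwords, said to be
\textbf{revoked}.  For a judgment $j=(k,x)$, let $\pw_Z(j)$ be the
password $\pw(k,x,m)\notin Z$ with $m$ least.

A condition $(\Gamma',\chi',Z')$ \textbf{extends} $(\Gamma,\chi,Z)$ if
$\Gamma\subseteq\Gamma'$ and $Z\subseteq Z'$, the selectors agree on
$\Gamma$, and no member of $Z'\setminus Z$ has its claim in $\Gamma$.

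A pair $(\Pi,\chi^*)$ as in~\ref{def-validity} \textbf{respects}
$(\Gamma,\chi,Z)$ if $\chi^*$ agrees with $\chi$ on $\Gamma$, the set
$\Pi$ is disjoint from $Z$, and $\pw_Z(j)\in\Pi$ for all $j\in\Gamma$.
\end{dfn}

\thingy\label{limit} Let $(\Gamma^n,\chi^n,Z^n)$ be a sequence of
conditions, each extending the previous one.  Once $j\in\Gamma^n$,
neither $\chi^n(j)$ nor $\pw_{Z^n}(j)$ changes again.  The
\textbf{limit} of the sequence is the pair $(\Pi,\chi)$, where $\Pi$
consists of these final passwords, and $\chi$ takes these final values
on $\Gamma^\infty:=\bigcup_n\Gamma^n$ and is $0$ elsewhere.  It
respects every condition of the sequence.

\begin{dfn}\label{def-task}
A \textbf{task} is a triple $(p,u,j)$ of a program, a number and a
judgment.  A pair $(\Pi,\chi)$ \textbf{defeats} it unless
$\varphi_p^f(u){\downarrow}\in V(j)$, where $f$ and $V$ are defined by
that pair.

A \textbf{chain} over a condition $(\Gamma,\chi,Z)$ consists of states
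\[
\Gamma\subseteq\Gamma_0\subseteq\Gamma_1\subseteq\cdots\subseteq\Gamma'
\]
with $\Gamma'$ complete, and of a selector $\chi'$ which is correct for
all of them and agrees with $\chi$ on $\Gamma$.
\end{dfn}

\begin{dfn}\label{def-descent}
Fix a chain, a task $(p_0,u_0,j_0)$ and distinct names
$c_0,c_1,\ldots$\,.  The \textbf{descent} is the following procedure.
It makes certain \emph{demands} on the chain, the first being
$j_0\notin\Gamma_0$.  At step $s$ it holds a task $(p_s,u_s,j_s)$ and
acts as follows.
\begin{enumerate}
\item Simulate $p_s$ on $u_s$, answering $\chi'(|e|)$ to each query $e$
  which is a certificate with $|e|\in\Gamma_s$.  If the program queries
  a certificate $e$ with $|e|\notin\Gamma_s$, or returns a certificate
  $e$ with $|e|=j_s$, go on to (2) with this $e$.  If it queries or
  returns anything else, stop.  (The simulation may also run forever.)
\item As long as $e$ has a premise whose claim is outside $\Gamma_s$,
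  replace $e$ by the first such premise.
\item If $e$ is now a password, \textbf{revoke} it and stop.  If it is
  an inference, stop.
\item Otherwise $e$ is a test, with some program $q$.  Put
\[
\begin{array}{lll}
h_s:=(k,\alpha), & j_{s+1}:=(k,\beta) & \text{if }|e|=(k,\alpha\to\beta),\\
h_s:=(k,c_s), & j_{s+1}:=(k,\alpha(c_s)) & \text{if }|e|=(k,\forall y\,\alpha).
\end{array}
\]
Demand that $h_s\in\Gamma_{s+1}$ and $j_{s+1}\notin\Gamma_{s+1}$, and
pass to the task $(q,\pw_Z(h_s),j_{s+1})$.
\end{enumerate}
The chain is \textbf{adequate} for the task if every demand is met.
\end{dfn}

The idea is that a program learns nothing from queries whose claims are
already accepted.  Its first other query must be a valid certificate,
since the computation would otherwise fail, so we may turn our
attention to that certificate instead.  This is where partiality is
used.

\begin{prop}\label{defeat}
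Suppose a chain over $(\Gamma,\chi,Z)$ is adequate for a task.  Let
$Z'$ be $Z$ together with the password revoked by the descent, if any.
Then $(\Gamma',\chi',Z')$ is a condition extending $(\Gamma,\chi,Z)$,
and every pair which respects it defeats the task.
\end{prop}
\begin{proof}
A password revoked at step $t$ has its claim outside $\Gamma_t$.  This
proves the first assertion.  As $h_s\in\Gamma_t$ for $s<t$, it also
shows that $\pw_{Z'}(h_s)=\pw_Z(h_s)$ whenever $h_s$ is defined.

Let $(\Pi,\chi^*)$ respect the new condition, so that all these
passwords $\pw_Z(h_s)$ are in $\Pi$.  Say that a task $(p,u,j)$
\emph{succeeds at} an ordinal $\eta$ if $p$, run on $u$ with the oracle
$f_{V_\eta}$, returns a member of $V_\eta(j)$.  A task which is not
defeated succeeds at some ordinal.  So it suffices to prove that if the
task of step $s$ succeeds at $\eta$, then the descent reaches step
$s+1$, and the task of that step succeeds at some $\zeta<\eta$.

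All queries of the successful computation are in $V_\eta$.  Those with
claim in $\Gamma_s$ receive the same answers as in the simulation,
because $\chi^*$ and $\chi'$ agree on $\Gamma'$.  Hence the simulation
follows this computation up to its first query with claim outside
$\Gamma_s$, or to its end if there is none.  Since
$j_s\notin\Gamma_s$, in both cases (1) yields $e\in V_\eta$ with
$|e|\notin\Gamma_s$.  Premises of members of $V_\eta$ are in $V_\eta$,
so these two properties still hold after (2).  At that point all
premises of $e$ have their claims in $\Gamma_s$.

If $e$ were a password, it would belong to both $\Pi$ and $Z'$, which
is impossible.  Suppose it were an inference, with claim $(k,x)$.  The
slice of $\Gamma_s$ at $k$ contains $o$, so it is a node; if $x$ is a
sentence, this node contains its constants; and $\chi^*$ is correct for
$\Gamma_s$.  Each of the rules 1--7 would then give
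$(k,x)\in\Gamma_s$, which is false.

So $e$ is a test, and $e\in\Phi(V_\zeta)$ for some $\zeta<\eta$.
Applied to the password $\pw_Z(h_s)\in\Pi$, the definition of $\Phi$
says that the next task succeeds at $\zeta$.
\end{proof}

\begin{prop}\label{existence}
Let $(\Gamma,\chi,Z)$ be a condition, $(p_0,u_0,j_0)$ a task, and
$\Gamma_0\supseteq\Gamma$ a state with $j_0\notin\Gamma_0$, no slice of
which contains any $c_s$.  Then $\Gamma_0$ begins an adequate chain in
which $\Gamma'$ has the same keys as $\Gamma_0$, and the only names
added to any slice of $\Gamma_0$ are among the $c_s$.
\end{prop}
\begin{proof}
We build the states in order.  On $\Gamma$ we let $\chi'$ agree with
$\chi$.  When a disjunction outside $\Gamma$ first enters a state, we
let $\chi'$ select a disjunct belonging to that same state.  Until it
makes its demand, step $s$ of the descent consults only $\Gamma_s$ and
the restriction of $\chi'$ to $\Gamma_s$.  If it makes no demand, we
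keep the sequence of states constant from then on.

Otherwise it has found a test whose claim is outside $\Gamma_s$ and
whose premises have their claims in $\Gamma_s$.  The relevant slice
$\Delta$ is therefore a node, which contains the constants of the
claimed sentence and does not prove it.  If that sentence is
$\alpha\to\beta$, then $\Delta,\alpha\nvdash\beta$.  If it is
$\forall y\,\alpha$, then $\Delta\nvdash\alpha(c_s)$, since $c_s$ has
not yet been used.  In either case lemma~\ref{lindenbaum} enlarges this
slice so as to meet the demand, and this defines $\Gamma_{s+1}$.

Finally, we obtain $\Gamma'$ by applying lemma~\ref{lindenbaum} with
$\beta=\bot$ to each inhabited slice of $\bigcup_s\Gamma_s$.  We set
$\chi'$ to $0$ wherever it is still undefined.
\end{proof}

\section{The completeness theorem}\label{sec-main}

\begin{thm}\label{main}
Let $\Theta$ be any set of pure sentences, and let $A$ be a set with
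$\Theta\ll A$.  There are a T1 oracle $f\colon\N\dasharrow\{0,1\}$ with
$f\preceq A$ and a family $(M_k)_{k\in K}$ such that, for every pure
sentence $\psi$,
\[
\Theta\vdash\psi\quad\Longleftrightarrow\quad
\psi\text{ holds in }(M_k)_{k\in K}\text{ relative to }f.
\]
\end{thm}
\begin{proof}
We build a sequence of conditions whose limit meets the following
countably many requirements:
\begin{itemize}
\item[$S_e$:] for each certificate $e$, either $|e|\in\Gamma^\infty$ or
  $e\notin V$;
\item[$R_{p,\psi}$:] for each program $p$ and each pure sentence $\psi$
  with $\Theta\nvdash\psi$, the task $(p,k,(k,\psi))$ is defeated for
  some key $k$ of $\Gamma^\infty$.
\end{itemize}
The sequence will not be computable from $A$.  To obtain $f\preceq A$
nonetheless, we arrange that the keys and names introduced at each
stage contain an $A$-index for the selector chosen at that stage.

\smallskip
\textit{Construction.}  Start with $\Gamma^0=Z^0=\varnothing$ and
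$\chi^0=0$.  At stage $n$ we have a condition $(\Gamma^n,\chi^n,Z^n)$
with $B_n:=\Theta\oplus\Gamma^n\oplus\chi^n\ll A$, and all keys and
names of $\Gamma^n$ have the form $\langle\ell_m,a_m,i\rangle$ with
$m<n$.  Choose $\ell_n$ larger than all earlier $\ell_m$, and such that
no triple with first coordinate $\ell_n$ is the key of a password in
$Z^n$.

If the $n$-th requirement is $S_e$ with $|e|\in\Gamma^n$, leave the
condition unchanged.  Otherwise, for each $a\in\N$, consider the names
$c_s:=\langle\ell_n,a,s\rangle$ and the following task: for $S_e$, the
task $(\id,e,|e|)$; for $R_{p,\psi}$, the task $(p,k,(k,\psi))$ with
$k:=\langle\ell_n,a,0\rangle$.  Let $\mathcal C_a$ be the class of
chains over the current condition which are adequate for this task and
satisfy:
\begin{enumerate}[label=(\alph*)]
\item the keys of both $\Gamma_0$ and $\Gamma'$ are those of
  $\Gamma^n$, together with $k$ in the case of $R_{p,\psi}$;
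\item every name in a slice of $\Gamma'$, but not in the corresponding
  slice of $\Gamma^n$, is one of the $c_s$.
\end{enumerate}

Each $\mathcal C_a$ is inhabited, by proposition~\ref{existence}.  For
$S_e$ we take $\Gamma_0:=\Gamma^n$.  For $R_{p,\psi}$ we add, at the
new key $k$, a node without names which omits $\psi$; it exists by
lemma~\ref{lindenbaum}.

Coding chains as elements of $\{0,1\}^\N$, the class $\mathcal C_a$ is
$\Pi^0_1(B_n)$ uniformly in $a$.  Indeed, a failure of any clause
defining a chain, or of (a) or (b), is witnessed by finitely many bits,
together with a derivation in the case of closure under $\vdash$.  (For
existential sentences, this uses the fact that the witness
$\varepsilon_\sigma$ is prescribed.)  An unmet demand is discovered by
running the descent for finitely long.

Choose $C$ with $B_n\ll C\ll A$.  The product $\prod_a\mathcal C_a$ is
an inhabited $\Pi^0_1(B_n)$ class, so $C$ computes a chain in
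$\mathcal C_a$ uniformly in $a$.  Let $\chi'_a$ be its selector.  The
function $(a,j)\mapsto\chi'_a(j)$ is $A$-computable, so the recursion
theorem provides $a_n$ with $\varphi^A_{a_n}=\chi'_{a_n}$.  Let
$(\Gamma^{n+1},\chi^{n+1},Z^{n+1})$ be the condition which
proposition~\ref{defeat} associates to the chain chosen in
$\mathcal C_{a_n}$.  Then $B_{n+1}\preceq C$, so $B_{n+1}\ll A$, and
\begin{equation}\label{index}
\chi^{n+1}=\varphi^A_{a_n}.
\end{equation}

Let $(\Pi,\chi)$ be the limit, let $V$, $f$ and $M_k$ be defined by it,
and let $K$ be the set of keys of $\Gamma^\infty$.  All requirements
are met, by proposition~\ref{defeat}.  By the $S_e$, every valid
certificate has its claim in $\Gamma^\infty$.  In particular
$V(k,\bot)=\varnothing$ for all $k$, so proposition~\ref{translation}
applies.

\smallskip
\textit{Consequences of $\Theta$ hold.}  Let $k\in K$ be introduced at
stage $n$, and let $x$ be $o$ or a pure sentence provable from
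$\Theta$.  Then $(k,x)$ belongs to the state $\Gamma_0$ of that stage.
So no password with this claim is revoked at stage $n$ or later, and
none was revoked earlier, by the choice of $\ell_n$.  Hence
$\pw(k,x,0)\in\Pi$.  Taking $x=o$, we can compute from $k$ an element
$d_0\in V(k,o)$, so $(M_k)_{k\in K}$ is a family.  If
$\Theta\vdash\psi$, then $k\mapsto\real_\psi(\pw(k,\psi,0))$ shows that
$\psi$ holds in it.

\smallskip
\textit{Nothing else holds.}  Suppose $\psi$ holds in the family.
Composing with $\cert_\psi$, we obtain a program $p$ with
$\varphi^f_p(k){\downarrow}\in V(k,\psi)$ for all $k\in K$.  If
$\Theta\nvdash\psi$, this contradicts $R_{p,\psi}$.

\smallskip
\textit{The oracle reduces to $A$.}  Let $e\in V$, and let $n$ be such
that $|e|=(k,x)\in\Gamma^{n+1}\setminus\Gamma^n$.  Consider $k$ and the
names mentioned by $x$.  By lemma~\ref{mention}, they all have the form
$\langle\ell_m,a_m,i\rangle$ with $m\leq n$.  At least one has $m=n$:
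either $k$ is a new key, or its slice in $\Gamma^n$ is a complete node
and we apply lemma~\ref{mention} and (b).  We can therefore compute
$a_n$ from $e$, by reading it off a triple with largest first
coordinate.  By \eqref{index}, $f(e)=\varphi^A_{a_n}(|e|)$.
\end{proof}

\begin{cor}\label{completeness}
\textbf{(i)} If $A$ has PA degree, there is a T1 oracle $f\preceq A$
relative to which the valid pure sentences are exactly the
intuitionistically provable ones.

\textbf{(ii)} A set $\Theta$ of pure sentences is intuitionistically
consistent iff there are a T1 oracle and a structure in which every
member of $\Theta$ has a realizer.
\end{cor}
\begin{proof}
For (i), take $\Theta=\varnothing$ and use soundness.  For (ii), if
$\Theta$ is consistent, apply the theorem with any $A\gg\Theta$.  Since
$\bot$ does not hold in the family, $K$ is inhabited, and any $M_k$
will do.  The converse is soundness.
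\end{proof}

Part (ii) includes theories with no classical model, such as those
containing $\neg\forall y\,(P(y)\vee\neg P(y))$.

\section{Propositional logic below a non-zero Turing degree}\label{sec-prop}

The PA degree served to guess in advance where a descent would lead.
For propositional formulas, the descent can be confined to a finite
Kripke model, and any non-computable set guesses correctly at least
once.  The reason is the following lemma, which we prove by the
standard argument on trees of bounded width
(cf.~\cite{Chaitin,Kummer}).  A \textbf{table} with values in a finite
set $L$ is a function $F\colon\{0,1\}^m\to L$ for some $m$.  We write
$F(A)$ for its value on the first $m$ bits of $A$.

\begin{lem}\label{tables}
Let $A$ be non-computable and $L$ a finite inhabited set.  For each
table $F$ with values in $L$, let $W_F$ be a proper subset of $L$,
computably enumerable uniformly in $F$.  Then $F(A)\notin W_F$ for
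some $F$.
\end{lem}
\begin{proof}
Suppose not.  Let $U_m$ be the set of $w\in\{0,1\}^m$ such that
$F(w)\in W_F$ for all $F\colon\{0,1\}^m\to L$.  These sets are
uniformly computably enumerable, and $U_m$ contains the initial segment
of $A$ of length $m$.  Moreover $U_m$ has fewer elements than $L$, for
otherwise some $F$ would map it onto $L$.

Let $b$ be the largest size taken by infinitely many $U_m$, and choose
$m_0$ beyond which no larger size occurs.  Whenever $b$ elements have
been enumerated in $U_m$ with $m>m_0$, we know all of $U_m$.  So the
sets whose initial segment of length $m$ lies in $U_m$ for every such
$m$ form a $\Pi^0_1$ class.  It contains $A$ and has at most $b$
members.  But the members of a finite $\Pi^0_1$ class are computable.
\end{proof}

\begin{thm}\label{propositional}
Let $A$ be non-computable.  There are a T1 oracle $f\preceq A$ and a
family in which, relative to $f$, a propositional formula holds iff it
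is intuitionistically provable.  Moreover, every total function
$g\preceq f$ is computable, and $f$ and the family are arithmetical
in $A$.
\end{thm}
\begin{proof}
We use sections \ref{sec-cert} and~\ref{sec-descent} with
$\Theta=\varnothing$, with $o$ as the only constant, and with
propositional formulas as the only sentences.  Propositions
\ref{translation} and~\ref{defeat} hold with the same proofs, the
quantifier cases being omitted.  Predicates of positive arity are
interpreted by $\varnothing$.

We build conditions in which $\Gamma^n$ and $\chi^n$ are computable and
$\Gamma^n$ has finitely many keys.  Besides $S_e$ and $R_{p,\psi}$, we
meet the requirements $T_p$: if $\varphi_p^f$ is total, it is
computable.

\smallskip
\textit{Meeting $S_e$.}  A complete node which omits $\alpha\to\beta$
contains $\alpha$ and omits $\beta$.  So demands concerning a key of
$\Gamma^n$ are met without enlarging its slice.  In particular, if
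$|e|\notin\Gamma^n$, the constant chain is adequate for $(\id,e,|e|)$,
and proposition~\ref{defeat} gives an extension ensuring $e\notin V$.

\smallskip
\textit{Meeting $T_p$.}  Simulate $p$ on each input, using $\chi^n$ to
answer queries with claim in $\Gamma^n$.  If some simulation queries a
certificate $e$ with $|e|\notin\Gamma^n$, ensure $e\notin V$ as above;
then $\varphi_p^f$ will not be total.  Otherwise, if $\varphi_p^f$ is
total, the simulation computes it.

\smallskip
\textit{Meeting $R_{p,\psi}$.}  Choose a Kripke model $\mathcal K$ on a
finite tree whose root does not force $\psi$ \cite[chap.~2]{TvD}, and
let $L$ be its set of leaves.  For a vertex $t$, let $\Delta_t$ consist
of $o$ and the formulas forced at $t$.  This is a node, and it is
complete if $t\in L$.  For $\alpha_0\vee\alpha_1\in\Delta_t$, let
$\chi_t$ select the first disjunct forced at the lowest vertex
$t'\leq t$ which forces the disjunction.  If $t\leq t''$, then
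$\chi_{t''}$ extends $\chi_t$.

Choose $\ell$ such that no triple with first coordinate $\ell$ is a key
of $\Gamma^n$ or of a password in $Z^n$.  For a table $F$ with values
in $L$, put $k_F:=\langle\ell,\mathcal K,F\rangle$.  Run the descent
for the task $(p,k_F,(k_F,\psi))$, building the states
\[
\Gamma_s:=\Gamma^n\cup(\{k_F\}\times\Delta_{t_s})
\]
along the way, and using $\chi_{t_s}$ as selector on the new slice.
Here $t_0$ is the root.  If step $s$ finds a test with claim
$(k_F,\alpha\to\beta)$, then $t_s$ does not force $\alpha\to\beta$, and
we let $t_{s+1}\geq t_s$ be the first vertex which forces $\alpha$ but
not $\beta$.  In all other cases the vertex stays the same.  All
demands are thereby met.

This process is effective, uniformly in $F$.  So the set $W_F$ of
leaves which are not above all the $t_s$ is uniformly computably
enumerable.  It is a proper subset of $L$, because the $t_s$ form an
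increasing sequence in a finite tree.  By lemma~\ref{tables}, we can
fix $F$ such that the leaf $\lambda:=F(A)$ is above all the $t_s$.  Put
$\Gamma':=\Gamma^n\cup(\{k_F\}\times\Delta_\lambda)$, and let $\chi'$
be $\chi_\lambda$ on the disjunctions of the new slice and $\chi^n$
elsewhere.  This completes an adequate chain, and
proposition~\ref{defeat} gives the next condition.

\smallskip
Pass to the limit.  As in the proof of theorem~\ref{main}, valid
certificates have their claims in $\Gamma^\infty$, and exactly the
provable formulas hold in the resulting family.  To compute $f(e)$ from
$A$, read $\mathcal K$ and $F$ in the key of $e$, compute
$\lambda=F(A)$, and apply $\chi_\lambda$ (or return $0$ if the claim is
not a disjunction).

If we always make the least choice, the construction is computable from
$A\oplus\varnothing'$.  Thus $K$, $\Pi$ and $\chi$ are arithmetical
in $A$.  Each judgment has at most one password in $\Pi$, and there are
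no universal tests, so membership in $\Phi(W)$ is always witnessed by a
finite subset of $W$.  Hence $V=V_\omega$ is the set of certificates
with a finite derivation, and it too is arithmetical in $A$.
\end{proof}

We can now state Kleene's conjecture relative to an oracle.  Here
realizability for sentences of arithmetic is that of~\cite{Kleene},
with $\varphi_p^f$ in place of $\varphi_p$.

\begin{cor}\label{kleene}
There are a T1 oracle $f\preceq\varnothing'$, computing no
non-computable total function, and formulas
$\gamma_0(y),\gamma_1(y),\ldots$ of first-order arithmetic, with the
following property.  A propositional formula $\psi(P_0,\ldots,P_r)$ is
intuitionistically provable iff
$\forall y\,\psi(\gamma_0(y),\ldots,\gamma_r(y))$ is realizable
relative to $f$.
\end{cor}
\begin{proof}
Apply theorem~\ref{propositional} with $A=\varnothing'$.  Let
$\nu_i(y,z)$ be a formula without $\vee$ or $\exists$ which defines
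``$y\in K$ and $z\in\sem{P_i}_y$''.  By the usual induction, an
instance of such a formula has a realizer iff it is true.  Put
$\gamma_i(y):=\exists z\,\neg\neg\nu_i(y,z)$.  For $k\in K$, the
realizers of $\gamma_i(k)$ are the pairs with first coordinate in
$\sem{P_i}_k$.  By induction on $\psi$, realizers of
$\psi(\gamma_0(k),\ldots,\gamma_r(k))$ and members of $\sem\psi_k$ can
be converted into one another, uniformly in $k\in K$.  So if the
sentence is realizable, $\psi$ holds in the family and is provable.
The converse is soundness.
\end{proof}

Our results on degrees can be summed up as follows.

\begin{thm}\label{summary}
Let $A\subseteq\N$.

\textbf{(i)} There is a T1 oracle $f\preceq A$ relative to which every
valid propositional formula is intuitionistically provable iff $A$ is
not computable.

\textbf{(ii)} There is a T1 oracle $f\preceq A$ relative to which every
valid first-order sentence is intuitionistically provable iff $A$ has
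PA degree.
\end{thm}
\begin{proof}
Part (i) combines theorem~\ref{propositional} with
proposition~\ref{tseitin}.  Part (ii) combines
corollary~\ref{completeness}(i) with proposition~\ref{kreisel}.
\end{proof}

\section{Topos-theoretic reformulation}\label{sec-topos}

From here on we assume the basic theory of realizability toposes, for
which see~\cite{vOBook}.

\thingy For a T1 oracle $f$, let $\Eff_f$ be the realizability topos of
the partial combinatory algebra of \textparagraph\ref{soundness}.  It
is the subtopos of the effective topos associated to the degree of $f$
\cite{vORelative,FvO}.  A family $(M_k)_{k\in K}$ determines
$\neg\neg$-closed subobjects $K$ of $\mathbf N$ and
$D=\{(k,d)\mid k\in K,\ d\in D_k\}$ of $\mathbf N^2$, an epimorphism
$D\to K$, and subobjects of its fibred powers.  This is a structure in
the slice $\Eff_f/K$, and a sentence is true in it exactly when it
holds in the family.

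\begin{thm}\label{topos}
\textbf{(i)} For every intuitionistic first-order theory $\Theta$ in a
countable language, possibly with equality and function symbols, some
slice $\Eff_f/K$ contains a model in which exactly the consequences of
$\Theta$ are true.  If $\Theta$ is consistent, it also has a model in
$\Eff_f$ itself.

\textbf{(ii)} There is a subtopos $\Eff_f$ of the effective topos such
that the first-order sentences true in all structures in its slices are
exactly the intuitionistic theorems.

\textbf{(iii)} Every countable Heyting algebra embeds in the algebra of
subobjects of some $K\hookrightarrow\mathbf N$ in some $\Eff_f$.
\end{thm}
\begin{proof}
For the language of section~\ref{sec-real}, (i) and (ii) restate
theorem~\ref{main} and corollary~\ref{completeness}.  In general,
replace function symbols by their graphs and equality by a binary
predicate, and add the axioms saying that the latter is a congruence
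and the former are total and single-valued.  This preserves and
reflects provability \cite[chap.~2]{TvD}.  In a topos, a model of these
axioms can be divided by the congruence without changing the truth of
any sentence, and the graphs then define morphisms.  For (ii), a given
sentence needs only finitely many of the axioms.  We apply
corollary~\ref{completeness}(i) to the implication having them as
antecedent, and pass to the slice over the subobject of $K$ where they
hold.

For (iii), map the nullary predicates onto the algebra, and let
$\Theta$ consist of the propositional formulas with value $1$.  These
are the only propositional consequences of $\Theta$, since erasing the
quantifiers from a derivation leaves a propositional derivation.  So
the model given by (i) induces the required embedding.
\end{proof}

Lastly, we show that the non-determinism available in T3 oracles is no
substitute for partiality.  We use the notation of \cite[\S7]{ASM}.
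For a T3 oracle $g\colon\N\to\mathcal P(\mathcal P(\N))$, the set
$J_g(U)$ consists of the strategies with which Arthur, helped by Nimue,
produces an element of $U$ against Merlin.  In the corresponding
subtopos, propositional formulas are interpreted as in
definition~\ref{def-structure}, except that $\sem{\alpha\to\beta}$
consists of the ordinary programs taking $\sem\alpha$ into
$J_g(\sem\beta)$.  A formula $\psi$ is valid when a single number lies
in $J_g(\sem\psi)$ for all values of its variables (cf.~\cite{LvO}).

\begin{prop}\label{total-t3}
If $g(n)$ is inhabited for all $n$, the unprovable formula $\tau$ of
proposition~\ref{tseitin} is valid in the subtopos defined by $g$.
This applies to all Turing degrees and all basic degrees, in particular
to the co-Turing degrees.
\end{prop}
\begin{proof}
We may assume that the subtopos is non-degenerate, so that
$J_g(\varnothing)=\varnothing$.  Suppose the antecedent of $\tau$ is
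realized, with $h_i$ realizing $\neg P_i\to Q_0\vee Q_1$.  Arthur
interleaves two threads.  The $i$-th computes $\varphi_{h_i}(0)$ and
follows the resulting strategy; it is abandoned if it makes a malformed
move.  When thread $i$ declares $\langle j,v\rangle$ with $j<2$, Arthur
chooses the disjunct $\neg P_i\to Q_j$, with the program that always
returns the strategy ``declare $v$''.

In thread $i$, Nimue follows her winning strategy if
$\sem{P_i}=\varnothing$.  Otherwise she makes arbitrary legal moves,
which exist by the hypothesis on $g$.  At least one thread is of the
first kind, so the game ends, and the answer is correct as in
proposition~\ref{tseitin}.

For the last assertion, a basic oracle is a constant function, which
either has inhabited values or has degree $\mathbf 0$.
\end{proof}

\section{Questions and further discussion}\label{sec-questions}

\begin{ques}
Does every non-zero T1 degree bound one whose propositional logic is
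intuitionistic?
\end{ques}

Theorem~\ref{propositional} answers this for Turing degrees.  The proof
of lemma~\ref{tables} uses all initial segments of $A$, and we do not
see a replacement for them when $A$ is partial.

\begin{ques}
Which intermediate logics are the propositional logic of a subtopos of
the effective topos?
\end{ques}

We now know that this class has intuitionistic logic as its least
member.

\begin{ques}
Can the topos of theorem~\ref{propositional} be made to satisfy
Church's thesis internally?
\end{ques}

All its morphisms $\mathbf N\to\mathbf N$ are computable, but our proof
does not find their indices uniformly.  For first-order completeness,
even this weaker property is ruled out by the proof of
proposition~\ref{kreisel}.

\begin{ques}
Which extensions of Heyting arithmetic are true of the natural numbers
object in some non-degenerate subtopos of the effective topos?
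\end{ques}

By theorem~\ref{topos}(i), every consistent extension has a model in
such a subtopos.  The model cannot always be the natural numbers
object, which satisfies Markov's principle.

\end{document}
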